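\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Toep}{\mathcal{T}}
\newcommand{\cs}{C^*(\Sigma)}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Existence of Cartan subalgebras]{Existence of Cartan subalgebras in $C^*$-algebras associated with a homeomorphism or a higher-rank graph}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\sigma$ be a homeomorphism of a compact metrisable space $X$. The commutant of $C(X)$ in the crossed product $C(X)\rtimes_\sigma\Z$ is maximal abelian, but it is not always a Cartan subalgebra. We show that the crossed product may have no Cartan subalgebra at all, not even after stabilisation, and that this happens for a diffeomorphism of every compact smooth manifold of positive dimension. If $X$ is the circle or a finite tree, for example an interval, then we solve the existence problem completely: there is a Cartan subalgebra precisely when $\sigma$ is topologically free or has finite order. The obstruction is a Fredholm index. It also yields a $2$-graph with three vertices whose $C^*$-algebra has no Cartan subalgebra, in contrast with the case of directed graphs. An appendix contains the result on one-dimensional dynamics that is needed.
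\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

Consider a dynamical system $\Sigma=(X,\sigma)$, consisting of a compact metrisable space and a homeomorphism, and write $\cs$ for the crossed product $C(X)\rtimes_\sigma\Z$. When the aperiodic points are dense, $\sigma$ is called topologically free, and $C(X)$ is then a Cartan subalgebra of $\cs$. This is a basic instance of the theorem of Kumjian and Renault \cite{kumjian,renault}, by which the separable $C^*$-algebras with a Cartan subalgebra are the reduced twisted $C^*$-algebras of second countable, topologically principal, Hausdorff \'etale groupoids.

For general $\sigma$, the natural candidate is the commutant of $C(X)$. Svensson and Tomiyama \cite{svensson_tomiyama} showed that it is maximal abelian, and it is clearly regular. By a theorem of de Jeu and Tomiyama \cite{de_jeu_tomiyama}, it is the range of a conditional expectation if and only if the fixed point set of each power of $\sigma$ has closed interior, and the expectation is then faithful. For graphs the picture is similar. The abelian core of Nagy and Reznikoff \cite{nagy_reznikoff_core} is a Cartan subalgebra of every graph algebra, but Brown, Nagy, Reznikoff, Sims and Williams \cite{bnrsw} found a $2$-graph for which its analogue, the cycline subalgebra, admits no conditional expectation. Further criteria for a subgroupoid to yield a Cartan subalgebra can be found in \cite{brown_li_yang,dgnrw,dwz}.

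These results concern particular subalgebras. They do not decide whether \emph{some} Cartan subalgebra exists, and Remark~\ref{r:tripod} shows that one can exist when the commutant fails. The general existence problem was taken up by Li and Renault \cite{li_renault}. The algebras without a Cartan subalgebra in their paper are of two kinds. There are the homogeneous algebras over spheres which go back to Gregson and Natsume, and these acquire a Cartan subalgebra on stabilisation. There are also reduced $C^*$-algebras of non-amenable groups, such as the free groups, where the obstruction comes from von Neumann algebra theory. As far as we know, it has remained open whether $\cs$ always has a Cartan subalgebra, and likewise for the $C^*$-algebra of a higher-rank graph.

We answer both questions in the negative. Theorem~\ref{t:obstruction} gives a dynamical condition under which no $C^*$-algebra that is stably isomorphic to $\cs$ has a Cartan subalgebra. The simplest example is a homeomorphism of $[-1,1]$ which fixes $[-1,0]$ pointwise and moves every point of $(0,1)$. For the circle and for finite trees this leads to a complete answer, see Theorem~\ref{t:dimension_one}. Theorem~\ref{t:graphs} is a complete answer for a family of higher-rank graph algebras that contains the multipullback quantum spheres of \cite{hnpsz}.

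The method is as follows. Over an open set of points fixed by $\sigma^p$, the $p$-th power of the canonical unitary is central, so that every maximal abelian subalgebra has to contain it there. A conditional expectation carries this over to the closure of the set. An orbit which has one end at that closure turns the same unitary into a Fredholm operator of non-zero index, and such an operator cannot be normal. The passage to the closure adapts the continuity argument in the proof of \cite[Theorem~5.2]{de_jeu_tomiyama} to a subalgebra which is not known in advance. The Fredholm index has also been used by Kopsacheilis and Sibbel \cite{kopsacheilis_sibbel}, to restrict the spectra of Cartan subalgebras in extensions of $C(\T)$ by the compact operators.

We do not obtain a necessary and sufficient condition for arbitrary $X$. Proposition~\ref{p:twist} shows that a second obstruction appears in dimension two. We do not know whether Theorem~\ref{t:dimension_one} holds for all compact connected manifolds.

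\medskip
The remaining sections have the following contents.

Section~\ref{s:preliminaries} fixes the notation and states the known results that are used.

In Section~\ref{s:centres} we show that a Cartan subalgebra must absorb the central elements of certain quotients, and we use this to find an element of non-zero winding number in it.

Section~\ref{s:crossed_products} applies this to $\cs$. It contains the general obstruction, an existence result for equicontinuous systems, the classification in dimension one, and examples which delimit these results.

Section~\ref{s:graphs} deals with higher-rank graphs.

The Appendix verifies the hypothesis of Theorem~\ref{t:obstruction} for the circle and for finite trees.

\section{Preliminaries}\label{s:preliminaries}

Ideals are closed and two-sided. The annihilator $I^\perp=\{b: bI=0\}$ of an ideal $I$ is again an ideal. We write $\K$ for the compact operators on a separable infinite-dimensional Hilbert space, so that $(I\otimes\K)^\perp=I^\perp\otimes\K$. If $q$ is a $^*$-homomorphism, then $q\otimes\id_\K$ is also denoted by $q$.

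A \emph{Cartan subalgebra} of a $C^*$-algebra $B$ is a maximal abelian $^*$-subalgebra $D$ which contains an approximate unit of $B$, which is the range of a faithful conditional expectation $E$, and whose normalisers span a dense subspace of $B$. Here $n\in B$ is a normaliser if $nDn^*\cup n^*Dn\subset D$. The spatial tensor product of two Cartan subalgebras is a Cartan subalgebra \cite{barlak_li}. Hence, if $A\otimes\K$ has no Cartan subalgebra, then neither has any $C^*$-algebra that is stably isomorphic to $A$. We need two known properties.

\begin{prop}\label{p:known}
Let $D$ be a Cartan subalgebra of a separable nuclear $C^*$-algebra $B$, with conditional expectation $E$.
\begin{enumerate}[\upshape (i)]
\item Every non-zero ideal of $B$ has non-zero intersection with $D$.
\item An ideal $J$ with $E(J)\subset J$ is generated, as an ideal, by $J\cap D$.
\end{enumerate}
\end{prop}

\begin{proof}
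A Cartan subalgebra is a pseudo-diagonal \cite[Section~4]{bnrsw}, and pseudo-diagonals satisfy (i) by \cite{nagy_reznikoff_pseudo}.

For (ii), use \cite{renault} to identify $B$ with the reduced twisted $C^*$-algebra of an \'etale groupoid $G$, and $D$ with $C_0(G^{(0)})$. Since $B$ is nuclear, $G$ is amenable \cite[Theorem~5.4]{takeishi}. Hence full and reduced twisted $C^*$-algebras agree for $G$ and for its restrictions to closed invariant sets \cite{sims_williams}. We have $J\cap D=C_0(U)$ with $U$ open and invariant. If $J_0$ is the ideal that it generates, then $B/J_0$ is therefore the reduced twisted $C^*$-algebra of the restriction of $G$ to $G^{(0)}\setminus U$, and $E$ induces a faithful expectation on it. For $b\in J$ we have $E(b^*b)\in J_0$, and so $b\in J_0$.
\end{proof}

The path components of the group of invertible elements of $1+C(\T,\K)$ are classified by an integer, the winding number $\wind(v)$. If $v-1$ is continuous in the trace norm, then this is the winding number of $z\mapsto\det v(z)$. We identify $C(\T,M_n)\otimes\K$ with $C(\T,\K)$.

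\medskip
From now on, $X$ is a non-empty compact metrisable space with a homeomorphism $\sigma$. We write $\Fix_p$ for the fixed point set of $\sigma^p$, and $\Fix_p^\circ$ for its interior. By Baire's theorem, $\sigma$ is topologically free if and only if $\Fix_p^\circ=\emptyset$ for all $p\geq1$. The \emph{limit sets} $\alpha(y)$ and $\omega(y)$ of $y\in X$ consist of the cluster points of $\sigma^k y$ as $k\to-\infty$ and $k\to\infty$, respectively. They are non-empty, closed and invariant.

The algebra $\cs$ is separable and nuclear. It is generated by $C(X)$ and a unitary $\delta$ with $\delta f\delta^*=f\circ\sigma^{-1}$. For an open invariant set $O$, let $I(O)$ be the closed span of the elements $f\delta^k$ with $f\in C_c(O)$ and $k\in\Z$. For a closed invariant set $F$, let $\Sigma_F$ be the restricted system, and let $q_F:\cs\to C^*(\Sigma_F)$ be the canonical surjection. Its kernel is $I(X\setminus F)$. We will use the following facts; see \cite{williams} for background.

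\begin{enumerate}[\upshape (a)]
\item $I(O)^\perp=I(X\setminus\overline O)=\ker q_{\overline O}$. Indeed, both sides consist of the elements all of whose Fourier coefficients vanish on $O$.
\item Let $C$ be a compact subset of $I(X\setminus F)\otimes\K$, and let $\varepsilon>0$. Then $F$ has a neighbourhood $V$ such that $\|q_L(c)\|<\varepsilon$ for all $c\in C$ and all closed invariant $L\subset V$. This follows on approximating finitely many elements of $C$ by sums of tensors $f\delta^k\otimes T$ with $f\in C_c(X\setminus F)$.
\item If $F$ is an orbit with $n$ points, then $C^*(\Sigma_F)\cong C(\T,M_n)$, in such a way that $\delta^n(z)=z1$ and $\det\delta(z)=\pm z$.
\item Each $y\in X$ defines a representation $\pi_y$ on $\ell^2(\Z)$, where $\pi_y(f)e_k=f(\sigma^ky)e_k$, and $\pi_y(\delta)$ is the shift $S:e_k\mapsto e_{k+1}$. If $f$ vanishes near $\alpha(y)\cup\omega(y)$, then $\pi_y(f)$ has finite rank. Hence $\pi_y$ maps $\ker q_{\alpha(y)\cup\omega(y)}$ into the compact operators.
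\end{enumerate}

\section{Cartan subalgebras and central elements of quotients}\label{s:centres}

This section involves no dynamics. Its goal is Proposition~\ref{p:winding}, which underlies the proofs of Theorems~\ref{t:obstruction} and~\ref{t:graphs}.

We begin with annihilators. These are also known as regular ideals, and their relation with Cartan subalgebras is studied in \cite{bfpr}. The first lemma belongs to that circle of ideas, and we include its short proof. In both lemmas, $D$ is a Cartan subalgebra of a separable nuclear $C^*$-algebra $B$, with expectation $E$, and $I$ is an ideal of $B$.

\begin{lem}\label{l:annihilator}\quad
\begin{enumerate}[\upshape (i)]
\item If $b\in B$ and $b(I\cap D)=0$, then $b\in I^\perp$.
\item $I^\perp\cap D$ contains an approximate unit of $I^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I_0$ be the closed span of $(I\cap D)B$. If $n$ is a normaliser, $c\in I\cap D$, and $m=nc$, then $mm^*\in I\cap D$, so that $m=\lim_k(mm^*)^{1/k}m\in I_0$. Hence $I_0$ is the ideal generated by $I\cap D$, and an approximate unit of $I\cap D$ is an approximate unit of $I_0$.

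The intersection of the ideal $I\cap I_0^\perp$ with $D$ lies in $I_0\cap I_0^\perp=0$. By Proposition~\ref{p:known}(i) we have $I\cap I_0^\perp=0$. Thus $I_0^\perp\subset I^\perp$, which is (i).

If $b\in I^\perp$ and $c\in I\cap D$, then $E(b)c=E(bc)=0$. So $E(I^\perp)\subset I^\perp$ by (i). By Proposition~\ref{p:known}(ii), $I^\perp$ is generated by $I^\perp\cap D$. Now the first paragraph, applied to $I^\perp$, gives (ii).
\end{proof}

Next we use that $D$ is maximal abelian.

\begin{lem}\label{l:absorb}
If $b\in B$ and $bd-db\in I^\perp$ for all $d\in D$, then $b-E(b)\in I^\perp$.
\end{lem}

\begin{proof}
Let $c\in I\cap D$. For $d\in D$ we have $(bc)d-d(bc)=(bd-db)c=0$. Hence $bc\in D$, and $bc=E(bc)=E(b)c$. Apply Lemma~\ref{l:annihilator}(i) to $b-E(b)$.
\end{proof}

In particular, every central element of $B/I^\perp$ lifts to $D$. After stabilisation the centre is zero, and $D$ need not contain a non-zero projection with which to cut down a central multiplier. The next proof avoids this by concentrating the winding on a short arc, over which a suitable projection does exist.

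\begin{prop}\label{p:winding}
Let $A$ be a unital separable nuclear $C^*$-algebra with an ideal $I$, and let $w\in A$ be such that $w+I^\perp$ is a central unitary of $A/I^\perp$. Let $q:A\to C(\T,M_n)$ be a unital $^*$-homomorphism which vanishes on $I^\perp$, with $q(w)(z)=z^m1$ for some $m\geq1$. Then every Cartan subalgebra $D$ of $A\otimes\K$ contains an element $d$ such that $1+q(d)$ is unitary and $\wind(1+q(d))>0$.
\end{prop}

\begin{proof}
As $D$ contains an approximate unit, there is a positive $a\in D$ with $q(a)(1)\neq0$. The operators $q(a)(\zeta)$ with $\zeta^m=1$ are compact. We can therefore choose $0<s<t<\|q(a)(1)\|$ such that $[s,t]$ misses all their spectra. By continuity, there is a closed arc $\Gamma\neq\T$, with $1$ in its interior, such that $[s,t]$ misses the spectrum of $q(a)(z)$ whenever $z^m\in\Gamma$.

Let $h$ be a continuous real function which is $0$ on $[0,s]$ and $1$ on $[t,\infty)$, and put $P(z)=q(h(a))(z)$. The set $\{z:z^m\in\Gamma\}$ consists of $m$ arcs. On each of these $P(z)$ is a projection of constant finite rank, and $P(1)\neq0$.

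Choose a continuous map $g:\T\to\T$ of winding number $1$ which equals $1$ outside $\Gamma$, and let $w_1\in A$ be a lift of the central element $g(w+I^\perp)-1$. Then $b=(w_1\otimes1)h(a)\in A\otimes\K$ commutes with $D$ modulo $(I\otimes\K)^\perp$. Put $d=E(b)$. By Lemma~\ref{l:absorb} we have $q(d)=q(b)$, that is,
\[
1+q(d)(z)=1+\bigl(g(z^m)-1\bigr)P(z)\qquad(z\in\T).
\]
This equals $1$ if $z^m\notin\Gamma$. Otherwise it is a unitary with determinant $g(z^m)^{\operatorname{rank}P(z)}$. Hence $\wind(1+q(d))=\sum_{\zeta^m=1}\operatorname{rank}P(\zeta)>0$.
\end{proof}

\section{Existence of Cartan subalgebras in $\cs$}\label{s:crossed_products}

We first combine Proposition~\ref{p:winding} with the representations $\pi_y$ to obtain a general obstruction. After that we give an existence result, and the two together settle the case of the circle and of finite trees.

Call $y\in X$ \emph{separated} if there is an open invariant set whose closure contains one of the two limit sets of $y$ and is disjoint from the other.

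\begin{thm}\label{t:obstruction}
Let $p\geq1$ and $x\in\overline{\Fix_p^\circ}$. Suppose that every neighbourhood of the orbit of $x$ contains a limit set of a separated point. Then $\cs\otimes\K$ has no Cartan subalgebra. In particular, $\cs$ has none.
\end{thm}

\begin{proof}
Suppose that $D$ is a Cartan subalgebra of $B=\cs\otimes\K$. For a closed invariant set $L$, write $B_L=C^*(\Sigma_L)\otimes\K$. Let $F$ be the orbit of $x$, and let $n=|F|$, so that $n$ divides $p$.

\medskip
\noindent\emph{Step 1: an element of $D$ which winds near $F$.}
Put $Z=\overline{\Fix_p^\circ}$ and $I=I(\Fix_p^\circ)$. By (a), $\cs/I^\perp=C^*(\Sigma_Z)$. In this quotient $\delta^p$ is central, because $\sigma^p$ is the identity on $Z$. Since $F\subset Z$, the map $q_F$ vanishes on $I^\perp$, and $q_F(\delta^p)(z)=z^{p/n}1$ by (c). Proposition~\ref{p:winding} provides $d\in D$ such that $1+q_F(d)$ is a unitary of winding number $r>0$.

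Let $e\in\K$ be a projection of rank one, and put $c=(\delta^r-1)\otimes e$. By (c), $1+q_F(c)$ also has winding number $r$. Hence the two unitaries are joined by a path of invertible elements of $1+B_F$. Lift this path, and the path of its inverses, to continuous paths $1+a_t$ and $1+a_t'$ in $1+B$, where $0\leq t\leq1$. After adding an affine path in $\ker q_F$, we may assume that $a_0=d$ and $a_1=c$. The elements
\[
(1+a_t)(1+a_t')-1,\qquad(1+a_t')(1+a_t)-1\qquad(0\leq t\leq1)
\]
form a compact subset of $\ker q_F$. By (b), $F$ has a neighbourhood $V$ such that $1+q_L(a_t)$ is invertible for all $t$ and all closed invariant $L\subset V$.

\medskip
\noindent\emph{Step 2: cutting down to one end of an orbit.}
Choose a separated point $y$ with limit sets $L$ and $L'$, where $L\subset V$, and let $O$ be an open invariant set as in the definition. As $L$ and $L'$ are disjoint, we can identify $q_{L\cup L'}$ with the surjection
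\[
q=(q_L,q_{L'}):B\to B_L\oplus B_{L'}.
\]
By (a), it maps the ideal $(I(O)\otimes\K)^\perp$ onto exactly one of the two summands. By Lemma~\ref{l:annihilator}(ii), this ideal has an approximate unit $(u_i)$ in $D$. Then $q(du_i)$ converges either to $(q_L(d),0)$ or to $(0,q_{L'}(d))$. Since $q(D)$ is closed and contains $q(d)$, in both cases there is $d'\in D$ with $q(d')=(q_L(d),0)$.

\medskip
\noindent\emph{Step 3: the index.}
By (d), the representation $\pi_y\otimes\id_\K$ induces a $^*$-homomorphism $\theta$ from $B_L\oplus B_{L'}$ into the Calkin algebra. By Step~1,
\[
v_t=1+\theta\bigl(q_L(a_t),0\bigr)\qquad(0\leq t\leq1)
\]
is a path of invertible elements, so $v_0$ and $v_1$ have the same index. Now $v_0$ is the class of the normal operator $1+\pi_y(d')$, and therefore has index $0$.

To compute the index of $v_1$, take $f\in C(X)$ which is $1$ near $L$ and $0$ near $L'$. Then $(q_L(c),0)=q\bigl((\delta^r-1)f\otimes e\bigr)$. Let $Q$ be the projection onto the closed span of $\{e_k:k\geq0\}$ if $L=\omega(y)$, and onto that of $\{e_k:k<0\}$ if $L=\alpha(y)$. Then $\pi_y(f)-Q$ has finite rank, so $v_1$ is the class of $1+(S^r-1)Q\otimes e$. Its index is that of $S^rQ+1-Q$, which is $-r$ in the first case and $r$ in the second. This contradicts $r>0$.
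\end{proof}

\begin{cor}\label{c:manifolds}
Every compact smooth manifold of positive dimension has diffeomorphisms, arbitrarily close to the identity in the $C^\infty$-topology, for which $\cs\otimes\K$ has no Cartan subalgebra.
\end{cor}

\begin{proof}
In a chart $\R^N$, take a smooth radial vector field which points strictly inwards on $\{1<|v|<2\}$, and extend it by zero to the rest of the manifold. Let $\sigma$ be its flow at any positive time. If $1<|y|<2$, then $\omega(y)=\{y/|y|\}$ and $\alpha(y)=\{2y/|y|\}$. The open unit ball shows both that $y$ is separated and that $y/|y|\in\overline{\Fix_1^\circ}$.
\end{proof}

In the positive direction, the commutant of $\delta$ can sometimes replace the commutant of $C(X)$. The proof is the usual argument with spectral subspaces.

\begin{prop}\label{p:equicontinuous}
If $\{\sigma^k:k\in\Z\}$ is equicontinuous, in particular if $\sigma$ has finite order, then the commutant of $\delta$ is a Cartan subalgebra of $\cs$.
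\end{prop}

\begin{proof}
The closure $H$ of $\{\sigma^k:k\in\Z\}$ in the homeomorphism group of $X$ is a compact abelian group. It acts continuously on $\cs$ by $\beta_h(f\delta^k)=(f\circ h^{-1})\delta^k$, and $\beta_\sigma$ is conjugation by $\delta$. Hence the fixed point algebra $D$ is the commutant of $\delta$. Integration over $H$ is a faithful conditional expectation onto $D$. It shows that $D$ is the closed span of the elements $f\delta^k$ with $f\circ\sigma=f$, so that $D$ is abelian. As $\delta\in D$, it is maximal abelian. Finally, if $a$ lies in a spectral subspace of $\beta$, then $aDa^*$ and $a^*Da$ consist of fixed points, and the spectral subspaces have dense span.
\end{proof}

We can now give the classification in dimension one. By a finite tree we mean a compact, contractible, one-dimensional polyhedron.

\begin{thm}\label{t:dimension_one}
Let $X$ be the circle or a finite tree. Then the following are equivalent:
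\begin{enumerate}[\upshape (i)]
\item $\cs$ has a Cartan subalgebra.
\item $\cs\otimes\K$ has a Cartan subalgebra.
\item $\sigma$ is topologically free or has finite order.
\end{enumerate}
If $X$ is the circle or an interval, then these are also equivalent to:
\begin{enumerate}[\upshape (i)]
\setcounter{enumi}{3}
\item The commutant of $C(X)$ is a Cartan subalgebra of $\cs$.
\end{enumerate}
\end{thm}

\begin{proof}
We have already noted that (i) implies (ii). If (iii) fails, then Proposition~\ref{p:dynamics} and Theorem~\ref{t:obstruction} show that (ii) fails. If (iii) holds, then $C(X)$ is a Cartan subalgebra or Proposition~\ref{p:equicontinuous} applies, so (i) holds.

Clearly (iv) implies (i). For the converse, note that a homeomorphism of finite order of the circle or an interval is the identity as soon as it fixes an arc pointwise. Under (iii), each $\Fix_p^\circ$ is therefore $\emptyset$ or $X$, and hence closed. By \cite[Theorem~5.2]{de_jeu_tomiyama}, the commutant of $C(X)$ is then the range of a faithful conditional expectation. It is maximal abelian \cite{svensson_tomiyama}, and it is normalised by $\delta$ and by $C(X)$. This proves (iv).
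\end{proof}

\begin{rem}\label{r:tripod}
For a general tree, (iv) is strictly stronger than (i). Let $X$ consist of three arcs with a common end point, and let $\sigma$ be an involution which fixes one arc and interchanges the other two. Then $\Fix_1^\circ$ is not closed, so the commutant of $C(X)$ is not a Cartan subalgebra. By Proposition~\ref{p:equicontinuous}, the commutant of $\delta$ is one.
\end{rem}

\begin{rem}\label{r:homoclinic}
In Theorem~\ref{t:obstruction}, ``separated'' cannot be weakened to ``aperiodic''. Let $X$ be obtained from $\Z\cup\{\infty\}$ and $[0,1]$ by identifying $\infty$ with $0$, and let $\sigma$ be the shift on $\Z$ and the identity on $[0,1]$. Then
\[
\cs\cong\bigl\{(g,T)\in C([0,1]\times\T)\oplus B(\ell^2(\Z)): T-g(0,S)\text{ is compact}\bigr\}.
\]
By the Weyl--von Neumann--Berg theorem \cite{berg}, $S$ is a compact perturbation of a unitary which is diagonal in some orthonormal basis, and this unitary can replace $S$ in the formula. The pairs $(g,T)$ with $T$ diagonal in that basis then form a Cartan subalgebra. The expectation replaces $T$ by its diagonal, and the matrix units provide the remaining normalisers.
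\end{rem}

In the last example of this section there are no separated points, and yet there is no Cartan subalgebra. Here the index is replaced by a theorem of Voiculescu \cite{voiculescu}: the pairs formed by $\operatorname{diag}(e^{2\pi ik/n})_{k=0}^{n-1}$ and the cyclic shift in $M_n$ cannot be approximated, with error tending to zero as $n\to\infty$, by pairs of commuting unitaries.

\begin{prop}\label{p:twist}
Let $X=\T\times[-1,1]$ and $\sigma(z,t)=(e^{2\pi i\rho(t)}z,t)$, where $\rho$ is continuous, zero on $[-1,0]$, and strictly positive on $(0,1]$. Then no maximal abelian $^*$-subalgebra of $\cs$ is the range of a conditional expectation.
\end{prop}

\begin{proof}
Suppose that $E$ is a conditional expectation onto such a subalgebra $D$. The ideal $I=I(\T\times[-1,0))$ is central, and hence contained in $D$. For $a\in\cs$ and $c\in I$ we have $ac\in D$, so that $E(a)c=ac$. By (a), $a-E(a)\in\ker q_F$, where $F=\T\times[-1,0]$.

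For large $n$, choose $t_n>0$ with $\rho(t_n)=1/n$ and $t_n\to0$. Let $u\in C(X)$ be the first coordinate function. The orbit of $(1,t_n)$ gives a representation $\pi_n$ in $M_n$ which maps $(u,\delta)$ to Voiculescu's pair. By (b), $\|\pi_n(a-E(a))\|\to0$ for every $a$. Thus $\pi_n(E(u))$ and $\pi_n(E(\delta))$ are commuting normal matrices which are invertible for large $n$. Their unitary polar parts commute and approximate $\pi_n(u)$ and $\pi_n(\delta)$, a contradiction.
\end{proof}

\section{Higher-rank graph algebras and quantum spheres}\label{s:graphs}

In this section we apply Proposition~\ref{p:winding} to quotients of tensor powers of the Toeplitz algebra $\Toep$. We start by describing these quotients and identifying them as higher-rank graph algebras.

Let $s_1,\dots,s_k$ be the generating isometries of $\Toep^{\otimes k}$. Put $p_j=1-s_js_j^*$, and $p_F=\prod_{j\in F}p_j$ for $F\subset\{1,\dots,k\}$. Let $\Delta$ be a non-empty family of subsets of $\{1,\dots,k\}$ which is closed under taking subsets, and define
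\[
\Toep_\Delta=\Toep^{\otimes k}\big/\langle\,p_F:F\notin\Delta\,\rangle.
\]
If $\Delta$ consists of all proper subsets, then $\Toep_\Delta=\Toep^{\otimes k}/\K^{\otimes k}$. This is the algebra of the untwisted multipullback quantum sphere of dimension $2k-1$, which is treated as a higher-rank graph algebra in \cite{hnpsz}.

Such a description holds for every $\Delta$. We use the conventions of \cite{rsy}. The algebra $\Toep$ belongs to the graph with vertices $v$ and $v'$, a loop at $v$, and an edge with source $v'$ and range $v$. The projection of $v'$ is the defect projection of the generating isometry. By the gauge-invariant uniqueness theorem \cite[Theorem~4.1]{rsy}, the $k$-th Cartesian power of this graph, which is a locally convex $k$-graph, has $C^*$-algebra $\Toep^{\otimes k}$. The vertices $(u_1,\dots,u_k)$ with $\{j:u_j=v'\}\notin\Delta$ form a saturated hereditary set, and their projections generate the ideal above. By \cite[Theorem~5.2]{rsy}, $\Toep_\Delta$ is the $C^*$-algebra of the finite locally convex $k$-graph that remains when these vertices are deleted.

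\begin{thm}\label{t:graphs}
The following are equivalent:
\begin{enumerate}[\upshape (i)]
\item $\Toep_\Delta$ has a Cartan subalgebra.
\item $\Toep_\Delta\otimes\K$ has a Cartan subalgebra.
\item $\Delta$ has only one maximal element.
\end{enumerate}
\end{thm}

\begin{proof}
Let $F$ be a maximal element of $\Delta$, with complement $F^c$. Taking symbols in the coordinates outside $F$ gives a surjection
\[
\rho_F:\Toep_\Delta\to\Toep^{\otimes F}\otimes C(\T^{F^c}),
\]
whose kernel is generated by the $p_j$ with $j\notin F$. If (iii) holds, then these $p_j$ vanish in $\Toep_\Delta$, and $\rho_F$ is an isomorphism. Since the diagonal operators in $\Toep$ form a Cartan subalgebra, (i) follows. As (i) implies (ii), it remains to show that (ii) fails when (iii) does.

In that case there is $j\notin F$ with $\{j\}\in\Delta$. Let $I$ be the ideal of $\Toep_\Delta$ generated by $p_F$. We claim that $I^\perp=\ker\rho_F$. For $i\notin F$, the product of $I$ and the ideal generated by $p_i$ is generated by $p_{F\cup\{i\}}$, which is zero by the maximality of $F$. Hence $\ker\rho_F\subset I^\perp$. The reverse inclusion holds because $\rho_F(I)=\K^{\otimes F}\otimes C(\T^{F^c})$ is an essential ideal. In particular, $s_j+I^\perp$ is a central unitary.

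Let $\pi:\Toep_\Delta\to\Toep$ send $s_j$ to the unilateral shift and all other $s_i$ to $1$. This is well defined, since every set outside $\Delta$ contains some $i\neq j$. Let $q:\Toep_\Delta\to C(\T)$ be the composition of $\pi$ with the symbol map. Then $q(s_j)(z)=z$. Moreover, $q$ annihilates every $p_i$, and hence $I^\perp$.

If $D$ were a Cartan subalgebra of $\Toep_\Delta\otimes\K$, then Proposition~\ref{p:winding} would give $d\in D$ such that $1+q(d)$ is a unitary of winding number $r>0$. This unitary is the symbol of $1+\pi(d)\in1+\Toep\otimes\K$, which is therefore a Fredholm operator of index $-r$. But $1+\pi(d)$ is normal, a contradiction.
\end{proof}

Taking $\Delta$ to consist of all proper subsets, we obtain the following. The $2$-graph is the one for $k=2$.

\begin{cor}\label{c:graphs}
For $k\geq2$, no $C^*$-algebra that is stably isomorphic to $\Toep^{\otimes k}/\K^{\otimes k}$ has a Cartan subalgebra. In particular, there is a locally convex $2$-graph with three vertices and six edges whose $C^*$-algebra has no Cartan subalgebra.
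\end{cor}

\appendix

\section{Separated points in dimension one}\label{s:appendix}

Here we prove the purely dynamical statement that was used for Theorem~\ref{t:dimension_one}. As a preparation, we subdivide $X$ in such a way that no edge meets a periodic orbit twice.

\begin{lem}\label{l:subdivision}
Let $X$ be the circle or a finite tree. Suppose that $\sigma$ has infinitely many periodic points, and let $x$ be one of them. Then $X$ is a finite graph with an invariant vertex set containing $x$, such that distinct periodic points on the same closed edge lie in different orbits.
\end{lem}

\begin{proof}
We first arrange that the two end points of each edge lie in different orbits. There are three cases.

If $X$ is a tree, then $\sigma$ has a fixed point $o$. Take as vertices the branch points, the end points, $o$, and the orbit of $x$. Then $\sigma$ preserves the combinatorial distance to $o$, and this distance differs for adjacent vertices.

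If $X$ is the circle and $\sigma$ reverses the orientation, then $\sigma$ has two fixed points and interchanges the two arcs between them. Every other periodic orbit has exactly one point in each arc. Take as vertices the two fixed points and the orbit of $x$.

If $X$ is the circle and $\sigma$ preserves the orientation, take as vertices the orbit of $x$ and one other periodic orbit. The complementary arcs of either orbit are permuted transitively by $\sigma$, so each of them contains a point of the other orbit. Hence no edge has both end points in the same orbit.

Now let $a$ and $b=\sigma^ja$ be periodic points on one closed edge. If one of them is a vertex, then so is the other, and $a=b$ by the above. Otherwise $\sigma^j$ maps the edge onto itself. It cannot interchange the end points, so it is increasing on the edge, and therefore fixes the periodic point $a$.
\end{proof}

\begin{prop}\label{p:dynamics}
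Let $X$ be the circle or a finite tree, and suppose that $\sigma$ is not topologically free and has infinite order. Then there are $p\geq1$ and $x\in\overline{\Fix_p^\circ}$ such that every neighbourhood of the orbit of $x$ contains a limit set of a separated point.
\end{prop}

\begin{proof}
Choose $p$ with $\Fix_p^\circ\neq\emptyset$. After passing to a multiple, we may assume that $\sigma^p$ preserves the orientation of the circle, or fixes all branch points and end points of the tree. Call the components of $X\setminus\Fix_p$ \emph{gaps}. Each gap is an open arc which is invariant under $\sigma^p$, and its points converge under the forward iterates of $\sigma^p$ to one end point and under the backward iterates to the other. Thus all periodic points lie in $\Fix_p$, and the limit sets of a point in a gap are the orbits of the two end points.

The set $Z=\overline{\Fix_p^\circ}$ is non-empty, and $Z\neq X$ because $\sigma^p$ is not the identity. Since $X$ is connected, $Z$ has a boundary point $x$. If $W$ is an open neighbourhood of $x$, then $W\setminus Z$ is a non-empty open set that misses $\Fix_p^\circ$. Hence $W$ meets a gap.

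Subdivide $X$ as in Lemma~\ref{l:subdivision}. Every gap lies in a single edge, so there is an edge with end point $x$ whose gaps come arbitrarily close to $x$. Identify this edge with $[0,1]$, where $x=0$. Given a neighbourhood $V$ of the orbit of $x$, we can choose a gap $(a,b)\subset[0,1]$ with $a\geq0$ so small that $\sigma^ja\in V$ for $0\leq j<p$. Then the orbit of $a$ lies in $V$. By Lemma~\ref{l:subdivision}, the orbit of $b$ misses $[0,a]$.

If $a>0$, put $O_0=(0,a)$. If $a=0$, put $O_0=W\cap\Fix_p^\circ$, where $W$ is an open neighbourhood of $x$ whose closure misses the orbit of $b$. In both cases $O_0$ is open and invariant under $\sigma^p$, and its closure contains $a$ and misses the orbit of $b$. Therefore $\bigcup_{j=0}^{p-1}\sigma^j(O_0)$ is an open invariant set whose closure contains the orbit of $a$ and misses the orbit of $b$. So every point of $(a,b)$ is separated and has a limit set in $V$.
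\end{proof}

\end{document}
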